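\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{satz}{Proposition}[section]
\newtheorem{theo}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\newtheorem{remark}[satz]{Remark}
\newtheorem{bsp}[satz]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\GL}{\operatorname{GL}_n^+(\R)}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Lap}{\boldsymbol{\Delta}_A}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
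\renewcommand{\epsilon}{\varepsilon}

\title{Modular completions of indefinite Siegel theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Since the work of Zwegers, modular completions have been constructed for several families of holomorphic theta series attached to indefinite quadratic forms. We give a necessary and sufficient condition for a completion to exist, in every genus and signature and for arbitrary homogeneous kernels supported strictly inside the positive cone: the moments of the kernel along a maximal negative subspace must be polynomials. The completion is then unique and is given by one Gaussian integral. As applications, we extend Zwegers' construction to all genera and signatures, show that round cones admit a completion exactly when the negative index is even, and classify the integer-valued semialgebraic kernels that admit one in signature $(m-1,1)$.
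\end{abstract}
\maketitle

\section{Introduction}

The theta series of an indefinite quadratic form converges once the summation is restricted to a cone on which the form is positive, but the resulting holomorphic function is rarely modular. For signature $(m-1,1)$ and a cone bounded by two hyperplanes, Zwegers \cite{Zwe} restored modularity by replacing sign functions with error functions. Alexandrov, Banerjee, Manschot, and Pioline \cite{ABMP} found such modular completions in signature $(m-2,2)$. Nazaroglu \cite{Naz} and Westerholt-Raum \cite{WR} treated cubical and tetrahedral cones in arbitrary signature, and Roehrig and Zwegers \cite{RZ} allowed polynomial factors in signature $(m-1,1)$. Funke and Kudla \cite{FK1,FK2} obtained completions by integrating the theta forms of Kudla and Millson \cite{KM} over chains in the symmetric space.

Less is known in higher genus. Roehrig \cite{Roe1} extended to Siegel theta series the differential equation of Vign\'eras \cite{Vig}, by which the modularity of a proposed completion is usually checked. For signature $(m-1,1)$, Livinskyi \cite{Liv} and Roehrig \cite{Roe2} attached modular Siegel theta series to hyperbolic simplices, and Roehrig determined their holomorphic parts.

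Each of these works starts from a special shape of cone and builds a completion for it. Behind them lies a general question, posed for instance in the introduction of \cite{WR}: given a convergent holomorphic indefinite theta series, does it have a modular completion, and what is it? We answer this question in every genus and signature, for all kernels whose support stays away from the isotropic vectors.

We now describe the results. Let $\e(z):=\exp(2\pi iz)$ and $A[U]:=U^\T AU$. We fix the genus $n\in\N$ and a non-degenerate symmetric matrix $A\in\Z^{m\times m}$ of signature $(r,s)$ with $r\ge n$ and $s\ge1$. We choose any $S\in\R^{m\times m}$ with $A[S]=\operatorname{diag}(I_r,-I_s)$ and use the coordinates
\[
U=S\begin{pmatrix}x\\y\end{pmatrix}\quad(x\in\R^{r\times n},\ y\in\R^{s\times n}),\qquad\text{so that}\qquad Q(U):=\tfrac12\tr A[U]=\tfrac12\bigl(|x|^2-|y|^2\bigr).
\]
We put $|U|^2:=|x|^2+|y|^2$ and $dU:=dx\,dy$, and we write $g(x,y)$ for $g(U)$.

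\begin{defi}\label{def_kernel}
A \emph{kernel} of degree $\lambda\in\N_0$ is a locally bounded Borel function $g:\R^{m\times n}\to\C$ with the following properties.
\begin{itemize}
\item[(K1)] We have $g(UN)=\det N^\lambda\,g(U)$ for all $N\in\GL$.
\item[(K2)] There is a constant $0<\rho<1$ such that $g(x,y)=0$ whenever $|y|>\rho|x|$.
\end{itemize}
For $H,K\in\R^{m\times n}$ and $Z=X+iY$ in the Siegel upper half-space $\mathbb H_n$, we set
\[
\vartheta_{H,K}[g](Z):=\sum_{U\in H+\Z^{m\times n}}g(U)\,\e\bigl(\tr(A[U]Z)/2+\tr(K^\T AU)\bigr).
\]
\end{defi}

Condition (K2) says that $Q(U)\ge\epsilon|U|^2$ on the support of $g$, where $\epsilon=(1-\rho^2)/(2+2\rho^2)$. So the notion of a kernel does not depend on $S$. Applying the inequality to $UY^{1/2}$, we see that the series converges absolutely and is holomorphic in $Z$.

\begin{defi}\label{def_completion}
A \emph{modular completion} of $g$ is a family of functions $f_Y:\R^{m\times n}\to\C$, indexed by the positive definite matrices $Y\in\R^{n\times n}$, with the following properties.
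\begin{itemize}
\item[(C1)] The map $Y\mapsto f_Y(U)\exp(-\pi\tr(A[U]Y))$ is continuously differentiable with values in the Schwartz space $\mathcal S(\R^{m\times n})$.
\item[(C2)] We have $f_{tI}\to g$ in $L^1_{\mathrm{loc}}$ as $t\to\infty$.
\item[(C3)] There are $k\in\R$ and $\kappa\in\C^\times$ such that $\vartheta^*_{H,K}(Z):=\vartheta_{H,K}[f_Y](Z)$ satisfies, for all $H$, $K$, and $Z$,
\[
\vartheta^*_{H,K}(-Z^{-1})=\kappa\,|\det A|^{-n/2}\det(-iZ)^k\,\e\bigl(\tr(H^\T AK)\bigr)\sum_{J\in A^{-1}\Z^{m\times n}/\Z^{m\times n}}\vartheta^*_{J+K,-H}(Z).
\]
\end{itemize}
\end{defi}

Neither a differential equation nor a particular dependence on $Y$ is assumed. For even $A$, the behavior under integral translations of $Z$ is automatic (see \cite[Lemma 4.2]{Roe1}). The series $\vartheta^*_{J,0}$ then form a vector that transforms like a Siegel modular form of weight $k$.

\begin{theo}\label{main}
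Let $g$ be a kernel of degree $\lambda$ that does not vanish almost everywhere. The following statements are equivalent.
\begin{itemize}
\item[(a)] The kernel $g$ has a modular completion.
\item[(b)] The Fourier transform of $g$ with respect to $A$ vanishes on the open cone $\{Q>0\}$.
\item[(c)] For every polynomial $p$ on $\R^{s\times n}$, the moment
\[
x\longmapsto\int_{\R^{s\times n}}g(x,y)\,p(y)\,dy
\]
agrees almost everywhere with a polynomial in $x$.
\end{itemize}
If they hold, the completion is unique, $k=m/2+\lambda$, $\kappa=i^{n(\lambda+s)}$, and $f_Y(U)=\det Y^{-\lambda/2}f(UY^{1/2})$ with
\begin{equation}\label{formula}
f(U)=i^{n(\lambda+s)}\,2^{mn/2}\int_{\R^{m\times n}}g(V)\exp\bigl(-2\pi\tr A[V+iU]\bigr)\,dV.
\end{equation}
Moreover, $f_Y(U)\to g(U)$ as $Y^{-1}\to0$ at every point where $g$ is continuous.
\end{theo}

\begin{remark}
The theorem concerns all characteristics at once. An individual series may be modular, or zero, even though (c) fails. Condition (K2) excludes cones with isotropic edges, which lead to poles in the characteristics. At a discontinuity of $g$, the values $f_Y(U)$ need not tend to $g(U)$, as is already the case in \cite{Roe2}. Finally, we make no claim that the completions are harmonic or of finite depth.
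\end{remark}

Condition (c) is easy to test. For example, Zwegers' kernel is $\sgn(ax-y)-\sgn(bx-y)$ with row vectors $a,b$ of length less than $1$, and its moment against $y^{j-1}$ is $2((ax)^j-(bx)^j)/j$.

To state the general examples, we realize the symmetric space as the set $\D$ of matrices $T\in\R^{s\times r}$ of operator norm less than $1$. The special cycle attached to $U$ is $\{T\in\D\mid Tx=y\}$. By a \emph{chain} we always mean a compact semialgebraic chain with integer coefficients. For an $ns$-chain $\cC$ in $\D$, let $g_\cC(U)$ be its intersection number with this cycle, that is, the degree at $y$ of the map $\pi_x:T\mapsto Tx$ on $\cC$. We put $g_\cC(U)=0$ if the cycle meets $\partial\cC$.

\begin{theo}\label{examples}
The following statements hold in every genus $n$ and signature $(r,s)$.
\begin{itemize}
\item[(i)] For every $ns$-chain $\cC$ in $\D$, the function $g_\cC$ is a kernel of degree $0$ with a modular completion.
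\item[(ii)] Let $c_{j0},\dots,c_{jn}\in\R^m$ for $1\le j\le s$. Assume that $b_1,\dots,b_s$ span a negative definite subspace of dimension $s$ whenever each $b_j$ lies in the convex hull of $c_{j0},\dots,c_{jn}$. Let $C_{ji}$ be the matrix $(c_{j0}\ \dots\ c_{jn})$ without the column $c_{ji}$, and put $\delta_{ji}(U):=(-1)^i\det(U^\T AC_{ji})$. Then
\[
g(U)=\prod_{j=1}^s\Bigl(\prod_{i=0}^n\frac{1+\sgn\delta_{ji}(U)}2-\prod_{i=0}^n\frac{1-\sgn\delta_{ji}(U)}2\Bigr)
\]
is a kernel of degree $0$ with a modular completion.
\item[(iii)] Let $B\in\R^{m\times m}$ be symmetric of signature $(r,s)$, with $A-B$ positive definite. The characteristic function of the round cone $\{U\mid B[U]\text{ is positive definite}\}$ is a kernel of degree $0$. It has a modular completion if and only if $s$ is even.
\item[(iv)] If $g$ has a modular completion, so does $Pg$ for every polynomial $P$ with $P(UN)=\det N^\alpha P(U)$, where $\alpha\in\N_0$.
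\end{itemize}
\end{theo}

For $n=1$, part (ii) gives the kernels of \cite{Zwe,ABMP,Naz} under the good position hypothesis of \cite{FK1}. For $s=1$, it gives those of \cite{Roe2}. Parts (i) and (ii) belong to the setting of Kudla and Millson, although our proof does not use their forms. The kernels in (iii) are in general not intersection numbers with chains, see Remark \ref{not_chain}.

For signature $(m-1,1)$, the criterion leads to a complete classification. Call a real homogeneous polynomial $P(x,y)$ on $\R^{m-1}\times\R$ \emph{admissible} if
\[
P(x,y)=\prod_{i=1}^{\deg P}\bigl(y-h_i(x)\bigr)\qquad\text{with $h_i(x)\in\R$ and $|h_i(x)|<|x|$ for all }x\ne0.
\]
Thus $P$ is hyperbolic in the sense of G\aa rding \cite{Gar} and has no non-trivial zero with $Q\le0$. We put $\nu_P(x,y):=\#\{i\mid h_i(x)>y\}$.

\begin{theo}\label{lorentz}
Let $s=1$, and let $g$ be an integer-valued semialgebraic kernel of degree $0$.
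\begin{itemize}
\item[(i)] For $n=1$, the kernel $g$ has a modular completion if and only if $g=\nu_P-\nu_{P'}$ almost everywhere for two admissible polynomials $P,P'$ of the same degree.
\item[(ii)] For $n\ge2$, the kernel $g$ has a modular completion if and only if $g=g_\cC$ almost everywhere for an $n$-chain $\cC$ in the hyperbolic space $\D$.
\end{itemize}
\end{theo}

Zwegers' kernels are the case of degree $1$ in (i), and irreducible polynomials of higher degree give kernels with curved walls. By (ii), no such additional kernels exist in higher genus, where chains account for all of them.

Section \ref{sec_notation} collects the tools that we need and compares our approach with earlier ones. Theorem \ref{main} is proved in Section \ref{sec_criterion}, Theorem \ref{examples} in Section \ref{sec_examples}, and Theorem \ref{lorentz} in Section \ref{sec_lorentz}.

\section{Notation and preliminaries}\label{sec_notation}

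We put $\langle U,V\rangle:=\tr(U^\T AV)$, $d:=mn$, and $\ell:=n\lambda$. A kernel satisfies $g(tU)=t^\ell g(U)$ for $t>0$, and hence $g(U)\ll|U|^\ell$. The powers $\det(-iZ)^k$ are defined by the holomorphic logarithm on $\mathbb H_n$ that is real for $X=0$. The Fourier transform is
\[
\widehat\phi(V)=\cF\phi(V):=\int\phi(U)\,\e(\langle U,V\rangle)\,dU,
\]
extended to tempered distributions. The measure $dU$ is self-dual. If $V$ has coordinates $(\xi,\eta)$, then $\langle U,V\rangle=x\cdot\xi-y\cdot\eta$, where the dot is the Euclidean scalar product.

As in \cite{Roe1}, we use the $n\times n$ matrices of differential operators
\[
\E:=U^\T\frac{\partial}{\partial U},\qquad\Lap:=\Bigl(\frac{\partial}{\partial U}\Bigr)^\T A^{-1}\frac{\partial}{\partial U},\qquad\mathcal D_A:=\E-\frac{\Lap}{4\pi}.
\]
By (K1), a kernel satisfies $\E g=\lambda Ig$ as a distribution. For a tempered distribution $f$ we have
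\begin{equation}\label{rules}
\cF(\E f)=-(\E^\T+mI)\widehat f,\qquad\cF(\Lap f)=-4\pi^2A[V]\widehat f,\qquad\cF(A[U]f)=-\frac{\Lap\widehat f}{4\pi^2}.
\end{equation}
Since $\E Q(V)=A[V]$, the first two rules give
\begin{equation}\label{conjugation}
\mathcal D_Af=\lambda If\quad\Longleftrightarrow\quad\bigl(\E^\T+(m+\lambda)I\bigr)\bigl(\exp(-\pi Q)\widehat f\,\bigr)=0.
\end{equation}

For a family $f_Y$ with (C1), we write $\phi_Z(U):=f_Y(U)\,\e(\tr(A[U]Z)/2)$. For a Schwartz function $\phi$, Poisson summation reads
\[
\sum_{U\in H+\Z^{m\times n}}\phi(U)\e(\langle K,U\rangle)=|\det A|^{-n/2}\e(\langle H,K\rangle)\sum_{V\in K+A^{-1}\Z^{m\times n}}\widehat\phi(V)\e(-\langle H,V\rangle).
\]
Comparing Fourier coefficients with respect to $H$, we see that (C3) is equivalent to
\begin{equation}\label{law}
\cF\phi_{-Z^{-1}}=\kappa\det(-iZ)^k\,\phi_Z\qquad(Z\in\mathbb H_n).
\end{equation}
We use Vign\'eras' theorem in the same form.

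\begin{lemma}[Vign\'eras \cite{Vig}]\label{vigneras}
Let $n=1$, and suppose that $f\exp(-2\pi Q)$ is a Schwartz function and $\mathcal D_Af=\lambda f$. Then $f_Y(U)=Y^{-\lambda/2}f(UY^{1/2})$ satisfies \eqref{law} with $k=m/2+\lambda$ and $\kappa=i^{\lambda+s}$.
\end{lemma}

The constant can be read off at $Z=i$. Indeed, the Hermite functions that occur in $f\exp(-2\pi Q)$ have degrees $a$ in $x$ and $b$ in $y$ with $a-b=\lambda+s$, and $\cF$ multiplies them by $i^{a-b}$.

We also need two classical results. The Paley--Wiener--Schwartz theorem \cite[Ch.\ VII]{Sch} states that an entire function of one variable, of exponential type at most $2\pi\sigma$ and of polynomial growth on $\R$, has a Fourier transform supported in $[-\sigma,\sigma]$. Kronecker's criterion states that a power series $\sum a_jw^j$ over a field is rational if and only if $\det(a_{i+j})_{0\le i,j\le N}=0$ for all large $N$.

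For stratifications of semialgebraic sets we refer to \cite{BCR}. Semialgebraic chains are regarded as currents. They have finite volume and satisfy Stokes' theorem, see \cite{HLTV}.

\begin{remark}
Formally, the function \eqref{formula} is $\exp(-\tr\Lap/8\pi)g$. Operators of this kind are applied to polynomials in \cite{Bor,Roe1}. The view of error functions as Gaussian smoothings of sign functions goes back to Zwegers and is central to \cite{ABMP,Naz,WR}. There, $g$ is split into pieces that each depend only on a negative subspace, so that the operator is a heat flow. For a general kernel it is a backward heat flow in the positive directions, and condition (b) is what makes it meaningful.
\end{remark}

\begin{remark}
Our conditions have relatives in analysis. Condition (b) asks for a lacuna in the sense of Petrovsky, see \cite{ABG}. Condition (c) resembles the moment conditions for the range of the Radon transform \cite{Hel}. The parity in Theorem \ref{examples}(iii) parallels the fact that ellipsoids are polynomially integrable exactly in odd dimensions, see \cite{KMY}. The passage from power sums of roots to a rational function in Proposition \ref{genus_one} is a known device in complex geometry; compare Harvey and Lawson \cite{HL} and Wood \cite{Woo}.
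\end{remark}

\section{A criterion for the existence of a modular completion}\label{sec_criterion}

\subsection{Modular families and partial differential equations}

We first show that the system of differential equations from \cite{Roe1} is necessary for modularity as well as sufficient.

\begin{satz}\label{converse}
Suppose that the family $f_Y$ satisfies (C1) and (C3). Put $f:=f_I$ and $\mu:=k-m/2$. Then $f_Y(U)=\det Y^{-\mu/2}f(UY^{1/2})$ and $\mathcal D_Af=\mu If$.
\end{satz}

\begin{proof}
For a real symmetric matrix $R$, define $Z_t$ by $-Z_t^{-1}=-Z^{-1}+tR$. The derivative of $Z_t$ at $t=0$ is $ZRZ$, and
\[
\phi_{-Z_t^{-1}}=\e\bigl(t\tr(A[U]R)/2\bigr)\,\phi_{-Z^{-1}}.
\]
Differentiating \eqref{law} and using the last rule in \eqref{rules}, we obtain
\[
k\tr(RZ)\,\phi_Z+\frac{d}{dt}\phi_{Z_t}\Big|_{t=0}=\frac1{4\pi i}\tr(R\Lap)\,\phi_Z.
\]
Let $f_Y'[\,\cdot\,]$ denote the derivative with respect to $Y$. After division by $\e(\tr(A[U]Z)/2)$, the two sides are
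\begin{gather*}
k\tr(RZ)f_Y+f_Y'[XRY+YRX]+\pi i\tr(A[U]ZRZ)f_Y,\\
\frac1{4\pi i}\tr(R\Lap)f_Y+\tr(RZ\E)f_Y+\frac m2\tr(RZ)f_Y+\pi i\tr(A[U]ZRZ)f_Y.
\end{gather*}
Hence
\begin{equation}\label{infinitesimal}
f_Y'[XRY+YRX]=\tr\bigl(RZ(\E-\mu I)\bigr)f_Y-\frac i{4\pi}\tr(R\Lap)f_Y.
\end{equation}
Both sides are affine in $X$, and the products $RX$ of symmetric matrices span $\R^{n\times n}$. The linear parts therefore give
\begin{equation}\label{linear}
f_Y'[L^\T Y+YL]=\tr\bigl(L(\E-\mu I)\bigr)f_Y\qquad(L\in\R^{n\times n}).
\end{equation}
This says that $N\mapsto\det N^\mu f_{NYN^\T}(UN^{-1})$ has derivative zero at $N=I$, for all $Y$ and $U$. So this function is constant on the connected group $\GL$, which proves the first claim.

For $Y=I$ and antisymmetric $L$, equation \eqref{linear} shows that the matrix $\E f$ is symmetric. For $Z=iI$, equation \eqref{infinitesimal} shows that $\tr(R(\mathcal D_A-\mu I))f=0$ for all symmetric $R$. Together these give the second claim.
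\end{proof}

\begin{satz}\label{sufficient}
Suppose that $f\exp(-2\pi Q)$ is a Schwartz function and $\mathcal D_Af=\lambda If$. Then the family $f_Y(U)=\det Y^{-\lambda/2}f(UY^{1/2})$ satisfies (C1) and (C3) with $k=m/2+\lambda$ and $\kappa=i^{n(\lambda+s)}$.
\end{satz}

\begin{proof}
Condition (C1) holds because $\GL$ acts smoothly on the Schwartz space. The matrix $\E f$ is symmetric, so $f$ is invariant under $\operatorname{SO}(n)$. It follows that
\[
\phi_{NZN^\T}(U)=\det N^{-\lambda}\,\phi_Z(UN)\qquad(N\in\GL).
\]
If we replace $Z$ by $NZN^\T$, both sides of \eqref{law} are therefore evaluated at $VN$ instead of $V$ and multiplied by $\det N^{m+\lambda}$. As $X$ and $Y$ can be diagonalized simultaneously, we may assume that $Z$ is diagonal.

The entry $(j,j)$ of the system $\mathcal D_Af=\lambda If$ is Vign\'eras' equation in the $j$-th column of $U$. We take the Fourier transform one column at a time and apply Lemma \ref{vigneras} at each step. This gives \eqref{law}.
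\end{proof}

\begin{remark}
Proposition \ref{sufficient} is the main theorem of \cite{Roe1}. We have given a separate proof because the original one uses the basis of solutions proposed in \cite[Proposition 3.12]{Roe1}, and that family is too small for our purposes. For $s=1<n$ it spans a finite-dimensional space, whereas Theorem \ref{examples}(i) gives an infinite-dimensional space of solutions.
\end{remark}

\subsection{The Fourier transform and the moments of a kernel}

In the rest of this section, $g$ is a kernel of degree $\lambda$.

\begin{lemma}\label{necessary}
Let $f$ be smooth with $\mathcal D_Af=\lambda If$. Suppose that $f_t(U):=t^{-\ell/2}f(t^{1/2}U)$ tends to $g$ in $L^1_{\mathrm{loc}}$ as $t\to\infty$. Then $f$ is tempered, $\widehat f=\exp(\pi Q)\,\widehat g$, and $\widehat g$ vanishes on $\{Q>0\}$.
\end{lemma}

\begin{proof}
The integrals of $|f_t|$ over the unit ball are bounded for $t\ge1$. By rescaling, we get $\int_{|U|\le R}|f_t|\,dU\ll R^{d+\ell}$ uniformly for $t,R\ge1$. So $f$ is tempered, and $f_t\to g$ as tempered distributions.

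By the trace of \eqref{conjugation}, the distribution $u:=\exp(-\pi Q)\widehat f$ is homogeneous of degree $-d-\ell$. Hence $\widehat{f_t}=\exp(\pi Q/t)\,u$ for all $t>0$. Letting $t\to\infty$, we obtain $u=\widehat g$.

Now let $\chi$ be a test function with compact support in $\{Q>0\}$. Then
\[
\widehat g(\chi)=\widehat{f_t}\bigl(\exp(-\pi Q/t)\chi\bigr)\qquad(t>0).
\]
As $t\to0$, every Schwartz seminorm of the argument is $O(\exp(-c/t))$ for some $c>0$. The dilates $\widehat{f_t}$ of the tempered distribution $\widehat f$ are bounded by a fixed seminorm times a power of $1/t$. Thus $\widehat g(\chi)=0$.
\end{proof}

To compare (b) and (c), we use the partial Fourier transform
\begin{equation}\label{partial}
G(x,\eta):=\int g(x,y)\e(-y\cdot\eta)\,dy=\sum_{j\ge0}\frac{(-2\pi i)^j}{j!}\int g(x,y)(y\cdot\eta)^j\,dy.
\end{equation}
By (K2), the function $G$ and each of its derivatives in $\eta$ grow at most polynomially in $x$, uniformly in $\eta$. The Fourier transform of $G$ with respect to $x$ is $\widehat g$.

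\begin{satz}\label{moments}
Conditions (b) and (c) of Theorem \ref{main} are equivalent. They imply that $\widehat g$ is supported in the cone $\{|\xi|\le\rho|\eta|\}=\{Q(V)\le-\epsilon|V|^2\}$.
\end{satz}

\begin{proof}
Assume (b), and let $\chi(\xi)$ be a test function whose support does not contain $0$. The smooth function $\eta\mapsto\int G(x,\eta)\widehat\chi(x)\,dx$ represents the distribution $\psi\mapsto\widehat g(\chi\otimes\psi)$. It therefore vanishes near $\eta=0$. Taking derivatives at $\eta=0$, we see that every moment of $g$ integrates to zero against $\widehat\chi$. So the Fourier transform of every moment is supported at the origin, and (c) follows.

Assume (c) and fix $\eta$. Let $M_j(x)$ be the polynomial that agrees almost everywhere with $\int g(x,y)(y\cdot\eta)^j\,dy$. It is homogeneous of degree $d_j=\ell+sn+j$, and (K2) gives
\[
|M_j(x)|\le c\,(\rho|\eta|)^j|x|^{d_j}\qquad(x\in\R^{r\times n}),
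\]
with $c$ independent of $j$. We claim that for real $x$, a real unit vector $v$, and $z\in\C$,
\begin{equation}\label{complex}
|M_j(x+zv)|\le c\,(d_j+1)(\rho|\eta|)^j(|x|+|z|)^{d_j}.
\end{equation}
This is clear if $rn=1$. Otherwise, take orthonormal coordinates $a,b$ on a plane containing $x$ and $v$. On this plane, write $M_j=\sum_{\nu=0}^{d_j}c_\nu(a+ib)^\nu(a-ib)^{d_j-\nu}$. The $c_\nu$ are Fourier coefficients of $M_j$ on the unit circle, so $|c_\nu|\le c(\rho|\eta|)^j$. The linear forms $a\pm ib$ have absolute value at most $|x|+|z|$ at $x+zv$, which proves \eqref{complex}.

The continuous function $G_\eta:=\sum_j(-2\pi i)^jM_j/j!$ agrees almost everywhere with $G(\cdot,\eta)$, so it has polynomial growth on $\R^{r\times n}$. By \eqref{complex}, its restriction to each line $x+\R v$ extends to an entire function of exponential type at most $2\pi\rho|\eta|$. We apply the Paley--Wiener--Schwartz theorem on these lines. By Fubini's theorem, the Fourier transform of $G_\eta$ is supported in $\{|\xi\cdot v|\le\rho|\eta|\}$. Since $v$ is arbitrary, it is supported in $\{|\xi|\le\rho|\eta|\}$. Integration over $\eta$ gives the last assertion, and with it (b).
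\end{proof}

\subsection{Construction of the completion}

The support of $\widehat g$ now allows us to define $f$ by $\widehat f=\exp(\pi Q)\widehat g$. The main point is to prove that $f$ decays like a Gaussian in the negative directions. This will follow from \eqref{formula}.

\begin{satz}\label{construction}
Suppose that $\widehat g$ is supported in $\{Q(V)\le-\epsilon|V|^2\}$. Then the function \eqref{formula} satisfies $\mathcal D_Af=\lambda If$, and $f\exp(-2\pi Q)$ is a Schwartz function. As $Y^{-1}\to0$, the function $\det Y^{-\lambda/2}f(UY^{1/2})$ tends to $g$ in $L^1_{\mathrm{loc}}$ and at every point of continuity of $g$.
\end{satz}

\begin{proof}
Choose a smooth function $\chi$ on $\R$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Define a Schwartz function $\psi$ by
\[
\widehat\psi(V)=\chi\bigl(Q(V)+\epsilon|V|^2\bigr)\exp\bigl(\pi Q(V)\bigr),
\]
and put $f:=g*\psi$. Then $\widehat f=\exp(\pi Q)\widehat g$. As $\E g=\lambda Ig$, the differential equation follows from \eqref{rules} and \eqref{conjugation}. The statements on convergence follow from $\int\psi=1$ and
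\[
\det Y^{-\lambda/2}f(UY^{1/2})=\int g(U-VY^{-1/2})\,\psi(V)\,dV.
\]

Next we show that $f$ is given by \eqref{formula}. Put $\gamma:=\e(-n(r-s)/8)$. For $t>0$, the Fresnel integral gives $\cF^{-1}[\e(-tQ)]=\gamma\,t^{-d/2}\e(Q/t)$. We convolve this with a Schwartz function $\phi$, expand $Q(U-V)$, and replace $V$ by $tV$. The result is
\[
\cF^{-1}\bigl[\e(-tQ)\widehat\phi\,\bigr]=\gamma\,t^{d/2}\e(Q/t)\,\cF^{-1}\bigl[\e(tQ)\,\phi(t\,\cdot)\bigr].
\]
By continuity, the same holds for tempered distributions. Since $g$ is homogeneous, we obtain
\begin{equation}\label{reflection}
\cF^{-1}\bigl[\e(-tQ)\,\widehat g\,\bigr]=\gamma\,t^{d/2+\ell}\e(Q/t)\,\cF^{-1}\bigl[\e(tQ)\,g\bigr]\qquad(t>0).
\end{equation}
On a compactly supported test function $\phi$, the two sides take the values
\[
\widehat g\bigl(\chi(Q)\e(-tQ)\,\cF^{-1}\phi\bigr)\qquad\text{and}\qquad\gamma\,t^{d/2+\ell}\int g\,\e(tQ)\,\cF^{-1}[\e(Q/t)\phi]\,dV.
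\]
We have $Q\le2$ on the support of $\chi(Q)$ and $Q\ge0$ on the support of $g$. Hence both expressions are holomorphic for $\operatorname{Im}t>0$ and continuous up to the positive real axis. They agree on that axis, so they agree on the upper half-plane by Schwarz reflection. At $t=i/2$, equation \eqref{reflection} becomes
\begin{equation}\label{second}
f(U)=i^{n(\lambda+s)}\,2^{-d/2-\ell}\exp\bigl(4\pi Q(U)\bigr)\int g(V)\exp\bigl(-\pi Q(V)\bigr)\e(-\langle U,V\rangle)\,dV.
\end{equation}
Replacing $V$ by $2V$ gives \eqref{formula}.

It remains to estimate $f$. The function $g\exp(-\pi Q)$ has Gaussian decay, so the integral in \eqref{second} and each of its derivatives are bounded. Thus
\begin{equation}\label{gauss}
\partial^\alpha f(U)\ll(1+|U|)^{|\alpha|}\exp\bigl(4\pi Q(U)\bigr)
\end{equation}
for every multi-index $\alpha$. On the cone $\{Q(U)\le\epsilon|U|^2/2\}$, the distance from $U$ to the support of $g$ is $\gg|U|$. So on this cone $\partial^\alpha f=g*\partial^\alpha\psi$ decays faster than any power of $|U|$. Taking the geometric mean of this bound and \eqref{gauss}, we see that $\exp(-2\pi Q)\,\partial^\alpha f$ decays rapidly there. Outside the cone, $\exp(-2\pi Q)$ has Gaussian decay and $\partial^\alpha f$ has polynomial growth. Hence $f\exp(-2\pi Q)$ is a Schwartz function.
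\end{proof}

\subsection{Proof of Theorem \ref{main}}

Assume (a). By Proposition \ref{converse}, we have $f_Y(U)=\det Y^{-\mu/2}f(UY^{1/2})$ with $\mathcal D_Af=\mu If$. Condition (C2) then implies that $g(tU)=t^{n\mu}g(U)$ almost everywhere for each $t>0$. As $g$ is not zero, $\mu=\lambda$. Lemma \ref{necessary} gives (b). It also shows that $f$ is determined by $g$, so the completion is unique.

Conditions (b) and (c) are equivalent by Proposition \ref{moments}, and they imply the hypothesis of Proposition \ref{construction}. That proposition and Proposition \ref{sufficient} give (a) and the remaining assertions. \qed

\section{Construction of kernels with a modular completion}\label{sec_examples}

A kernel that vanishes almost everywhere has the completion $f_Y=0$ and satisfies (b) and (c). So from now on we may use the equivalences of Theorem \ref{main} for all kernels.

\subsection{Kernels attached to chains}

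\begin{lemma}\label{chains}
For an $ns$-chain $\cC$ in $\D$, the function $g_\cC$ is a semialgebraic kernel of degree $0$ that satisfies (c).
\end{lemma}

\begin{proof}
The function $g_\cC$ is locally constant outside the closed semialgebraic set $\{(x,Tx)\mid T\in\partial\cC\}$, which has dimension less than $mn$. The complement has finitely many components, so $g_\cC$ is bounded and semialgebraic. Condition (K1) holds because $y\mapsto yN$ preserves the orientation. Condition (K2) holds because $\cC$ is compact. By the change of variables formula,
\[
\int g_\cC(x,y)\,p(y)\,dy=\int_\cC p(Tx)\bigwedge_{a,j}d(Tx)_{aj}.
\]
The right-hand side is a polynomial in $x$.
\end{proof}

\begin{lemma}\label{signs}
The function $g$ in Theorem \ref{examples}(ii) is a kernel of degree $0$, and it agrees almost everywhere with $g_\cC$ for some chain $\cC$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the product of $s$ standard $n$-simplices. For $t=(t_{ji})\in\Pi$, let $b(t)\in\R^{m\times s}$ have the columns $b_j=\sum_it_{ji}c_{ji}$, and let $b_+\in\R^{r\times s}$ and $b_-\in\R^{s\times s}$ be its coordinates. By hypothesis, $b_-^\T b_--b_+^\T b_+$ is positive definite. So $b_-$ is invertible, $T(t):=(b_+b_-^{-1})^\T$ lies in $\D$, and
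\begin{equation}\label{degree}
b(t)^\T AU=b_-^\T\bigl(T(t)x-y\bigr).
\end{equation}
Let $\cC$ be the image of $\Pi$ under $T$. The sign of $\det b_-$ is constant. So, up to a fixed sign, $g_\cC(U)$ is almost everywhere the degree at $0$ of $t\mapsto b(t)^\T AU$.

This map is the product of the $s$ affine maps $(t_{j0},\dots,t_{jn})\mapsto\sum_it_{ji}c_{ji}^\T AU$. Cramer's rule gives $\sum_i\delta_{ji}(U)\,c_{ji}^\T AU=0$, and the $j$-th map has determinant $\sum_i\delta_{ji}(U)$. For almost all $U$, its degree at $0$ is therefore $1$ if all $\delta_{ji}(U)$ are positive, $-1$ if all are negative, and $0$ otherwise. Hence $g=g_{\pm\cC}$ almost everywhere.

Condition (K1) is clear. If $g(U)\ne0$, then for each $j$ the numbers $\delta_{ji}(U)$ are not all zero and no two have opposite signs. By Cramer's rule and \eqref{degree}, we then have $y=T(t)x$ for some $t\in\Pi$. This gives (K2).
\end{proof}

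\subsection{Kernels attached to round cones}

\begin{lemma}\label{round}
The characteristic function $g$ in Theorem \ref{examples}(iii) is a kernel of degree $0$. For a suitable choice of $S$, it satisfies (c) if and only if $s$ is even.
\end{lemma}

\begin{proof}
Condition (K1) is clear, and (K2) follows from $\tr A[U]\ge\tr\bigl((A-B)[U]\bigr)$ on the support. Since $A-B$ is positive definite, we can choose $S$ such that $B[S]$ is diagonal. Its last $s$ entries are negative, so the first $r$ are positive. Thus $B[U]=B_+[x]-B_-[y]$ with positive definite matrices $B_\pm$.

For almost all $x$ we can write $B_+[x]=N^\T N$ with $N$ invertible. Substituting $y=wN$, we obtain
\[
\int g(x,y)\,p(y)\,dy=\det\bigl(B_+[x]\bigr)^{s/2}\int_{B_-[w]<I}p(wN)\,dw.
\]
The last integral is a polynomial in $N$ that is invariant under left multiplication by $\operatorname O(n)$. By the first fundamental theorem for the orthogonal group, it is a polynomial in the entries of $N^\T N=B_+[x]$. This proves (c) for even $s$.

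For odd $s$, take $p=1$. As a function of the first column of $x$, the moment is even and positively homogeneous of odd degree $s$. It is not zero, so it is not a polynomial.
\end{proof}

\begin{bsp}
Let $A=\operatorname{diag}(2I_r,-2I_s)$ and $B=\operatorname{diag}(2t^{-1/2}I_r,-2t^{1/2}I_s)$ with $t>1$. Let $R_r(M)$ be the number of integral $r\times n$ matrices with Gram matrix $M$. Then
\[
\vartheta_{0,0}[g](Z)=\sum_{M_1>tM_2}R_r(M_1)\,R_s(M_2)\,\e\bigl(\tr((M_1-M_2)Z)\bigr)
\]
is a generating series of shifted convolution sums with a sharp cutoff. Its kernel has a completion of weight $(r+s)/2$ for even $s$, and no completion for odd $s$.
\end{bsp}

\begin{remark}\label{not_chain}
For $r\ge n+s$, the round kernel is not almost everywhere equal to any $g_\cC$. Otherwise the boundary of the cone, which has dimension $mn-1$, would lie in $\{(x,Tx)\mid T\in\partial\cC\}$. Counting dimensions, we would find $T$ such that $\det\bigl((B_+-B_-[T])[x]\bigr)=0$ on an open set of $x$. This is impossible, because $B_+-B_-[T]$ is positive definite on $\ker T$, which has dimension at least $n$.
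\end{remark}

\subsection{Proof of Theorem \ref{examples}}

Theorem \ref{main} holds for every choice of $S$. Parts (i), (ii), and (iii) thus follow from Lemmas \ref{chains}, \ref{signs}, and \ref{round}. For (iv), note that $Pg$ is a kernel of degree $\lambda+\alpha$. Each of its moments is a combination of moments of $g$ whose coefficients are polynomials in $x$. \qed

\section{Classification for quadratic forms of signature $(m-1,1)$}\label{sec_lorentz}

In this section, $s=1$ and $g$ is an integer-valued kernel of degree $0$.

\subsection{Kernels of genus one}

Let $n=1$. Here we do not need to assume that $g$ is semialgebraic; this is part of the conclusion.

\begin{satz}\label{genus_one}
Suppose that $g(x,\cdot)$ is a step function with finitely many jumps for almost all $x$. Then $g$ satisfies (c) if and only if $g=\nu_P-\nu_{P'}$ almost everywhere for admissible polynomials $P,P'$ of the same degree.
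\end{satz}

\begin{proof}
If $P$ and $P'$ have the roots $h_i$ and $h_i'$, then
\[
\int(\nu_P-\nu_{P'})(x,y)\,y^{j-1}\,dy=\frac1j\sum_i\bigl(h_i(x)^j-h_i'(x)^j\bigr).
\]
This is a polynomial by Newton's identities.

Conversely, assume (c). For almost all $x$ we can write $g(x,y)=\sum_i\mu_i\mathbf 1_{y<h_i}$ away from the jumps. Here the $h_i$ are distinct, $|h_i|\le\rho|x|$, and the $\mu_i$ are non-zero integers with sum $0$. Let $M_j$ be the polynomial that represents the moment against $y^{j-1}$. It is homogeneous of degree $j$ and equals $\frac1j\sum_i\mu_ih_i^j$ almost everywhere. We define
\[
\Phi(x,w):=\exp\Bigl(-\sum_{j\ge1}M_j(x)w^j\Bigr)\in\R[x][[w]].
\]
For almost all $x$, this series specializes to the rational function $\prod_i(1-h_iw)^{\mu_i}$. So there are $N_0$ and a set of $x$ of positive measure on which all Hankel determinants of size at least $N_0$ vanish. These determinants are polynomials in $x$ and hence vanish identically. By Kronecker's criterion over $\R(x)$, we have $\Phi=p/q$ with coprime $p,q\in\R[x,w]$.

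We now use Fatou's argument to normalize $q$. There are $a,b\in\R[x,w]$ with $ap+bq=\delta\in\R[x]\setminus\{0\}$, that is, $q\cdot(a\Phi+b)=\delta$. A prime of $\R[x]$ remains prime in $\R[x][[w]]$. It cannot divide $q$, since it would then divide $p=q\Phi$. Cancelling the prime factors of $\delta$ one by one, we find that $q$ is a unit in $\R[x][[w]]$. So we may assume that $p(x,0)=q(x,0)=1$.

This normalization determines $p$ and $q$, and $\Phi(tx,w/t)=\Phi(x,w)$. Hence the coefficients of $w^j$ in $p$ and $q$ are homogeneous of degree $j$. For large $D$, it follows that
\[
P(x,y):=y^Dp(x,1/y)\qquad\text{and}\qquad P'(x,y):=y^Dq(x,1/y)
\]
are homogeneous polynomials of degree $D$, monic in $y$. For almost all $x$ we have $P/P'=\prod_i(y-h_i)^{\mu_i}$ and $\delta(x)\ne0$. For such $x$, the polynomials $p(x,\cdot)$ and $q(x,\cdot)$ are coprime, so every root of $P$ or $P'$ is $0$ or one of the $h_i$. By continuity, all roots lie in $[-\rho|x|,\rho|x|]$ for every $x$. Thus $P$ and $P'$ are admissible, and $g=\nu_P-\nu_{P'}$ almost everywhere.
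\end{proof}

\begin{bsp}
On the lattice $L$ of integral symmetric $3\times3$ matrices, the form $Q(u)=5\tr(u^2)-2(\tr u)^2$ has signature $(5,1)$. We take $y$ to be a positive multiple of $\tr u$. If $\det u=0$, then $(\tr u)^2\le2\tr(u^2)$, so $Q(u)\ge\tr(u^2)$. Hence suitable multiples of $\det u$ and $(\tr u)^3$ are admissible. Let $\operatorname{sig}u$ be the number of positive eigenvalues minus the number of negative ones. We conclude that the series
\[
\sum_{u\in H+L}\bigl(\operatorname{sig}u-3\sgn\tr u\bigr)\,\e\bigl(Q(u)\tau+\langle K,u\rangle\bigr)
\]
have a modular completion of weight $3$.
\end{bsp}

\subsection{Kernels of higher genus}

Now let $n\ge2$, and suppose that $g$ is semialgebraic and satisfies (b) and (c). We denote the columns of $U$ by $u_j=(x_j,y_j)$ and put $W=(u_2,\dots,u_n)=(x',y')$. The space $\D$ is the unit ball of row vectors $T$.

Let $\cW$ be the union of the walls of $g$, that is, the set of points near which $g$ is not almost everywhere constant. This set is closed, semialgebraic, and invariant under $\GL$. Outside a semialgebraic subset of dimension at most $mn-2$, it is locally an analytic hypersurface $\{F=0\}$, and $g$ takes different constant values on its two sides. We call such a point \emph{regular} if, in addition, $\partial F/\partial y_j\ne0$ for all $j$.

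By invariance, the row vector $\partial F/\partial y$ at $UN$ is proportional to $(\partial F/\partial y)(U)\,(N^\T)^{-1}$ for $N$ near $I$. So if one of its entries vanishes on an open piece of $\cW$, all of them do, and the piece lies over a null set of $x$. Hence, for almost all $x$, the non-regular points of $\cW$ over $x$ form a set of dimension at most $n-2$.

\begin{lemma}\label{slices}
For almost all $W$, there are admissible polynomials $P_W,P_W'$ with $g(\cdot,W)=\nu_{P_W}-\nu_{P_W'}$ almost everywhere.
\end{lemma}

\begin{proof}
The supports of $g$ and $\widehat g$ are invariant under $\operatorname{diag}(1,t,\dots,t)$ for $t>0$. Letting $t\to0$, we see that $|y_1|\le\rho|x_1|$ on the support of $g$. So $g(\cdot,W)$ is a kernel of genus one. In the same way, the first column $v_1$ of $V$ satisfies $A[v_1]\le0$ on the support of $\widehat g$.

Let $\chi$ be a test function on $\{v\in\R^m\mid A[v]>0\}$. The function $W\mapsto\int g(u_1,W)\widehat\chi(u_1)\,du_1$ has Fourier transform zero, so it vanishes almost everywhere. Using a countable dense set of $\chi$, we find that $g(\cdot,W)$ satisfies (b) for almost all $W$. Now apply Propositions \ref{moments} and \ref{genus_one}.
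\end{proof}

Near a regular point, $\cW$ is a graph $y_1=h(x_1,x',y')$, with $h$ analytic and semialgebraic on a product of balls $O_1\times O'\times O''$. For $v\in\R^r$ and a row vector $a=(0,a_2,\dots,a_n)$, we put
\[
\partial_1:=v\cdot\partial_{x_1},\qquad\partial_2:=\sum_ja_j\,v\cdot\partial_{x_j},\qquad\partial_3:=\sum_ja_j\,\partial_{y_j},
\]
and we write $h_1=\partial_1h$, $h_{13}=\partial_1\partial_3h$, and so on.

\begin{lemma}\label{local}
For all $v$ and $a$, we have $h_2+h_1h_3=0$ and $h_{11}h_{33}=0$.
\end{lemma}

\begin{proof}
Put $\Lambda:=\partial_{y_1}\partial_2-\partial_1\partial_3$. We first show that $\Lambda^2g=0$. Let $e_1,\dots,e_n$ be the standard row vectors. The partial Fourier transform \eqref{partial} turns $\Lambda$ into $2\pi i$ times the derivative in $x$ in the direction $vb$, where $b=\eta_1a-(a\cdot\eta)e_1$. Note that $b\cdot\eta=0$. It suffices to show that, for each $\eta\ne0$, the continuous representative of $G(\cdot,\eta)$ is affine in this direction.

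The moments of $g$ against the powers of $y_1$ are polynomials. By (K1), they are homogeneous of degree one in $x_2$. So $G(x,e_1)$ is linear in $x_2$. Since $b\cdot\eta=0$, there is $N\in\GL$ with first column $\eta^\T$ and $bN\in\R e_2$. The claim now follows from $G(x,\eta)=\det N^{-1}G(xN,e_1)$.

Locally, $g$ is a constant plus a non-zero multiple of $\delta^{(-1)}(y_1-h)$, where $\delta^{(-1)}$ is the Heaviside function. For a smooth function $c(x,y')$, and with all $\delta^{(j)}$ evaluated at $y_1-h$, we compute
\[
\Lambda\bigl(c\,\delta^{(j)}\bigr)=-(h_2+h_1h_3)\,c\,\delta^{(j+2)}+(\mathcal Lc+h_{13}c)\,\delta^{(j+1)}-(\partial_1\partial_3c)\,\delta^{(j)},
\]
where $\mathcal L:=\partial_2+h_3\partial_1+h_1\partial_3$. The leading coefficient of $\Lambda^2\delta^{(-1)}$ is $(h_2+h_1h_3)^2$, which gives the first equation. Then $\Lambda\delta^{(-1)}=h_{13}\delta$, and the coefficient of $\delta'$ in $\Lambda^2\delta^{(-1)}$ gives $\mathcal Lh_{13}+h_{13}^2=0$. On the other hand, applying $\partial_1\partial_3$ to the first equation gives $\mathcal Lh_{13}+h_{13}^2+h_{11}h_{33}=0$. The second equation follows.
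\end{proof}

\begin{lemma}\label{flat}
The function $h$ is linear in $x_1$.
\end{lemma}

\begin{proof}
The vector fields $\E_{ij}=x_i\cdot\partial_{x_j}+y_i\partial_{y_j}$ are tangent to $\cW$. For $i=j=1$ this gives $x_1\cdot\partial_{x_1}h=h$. So it suffices to prove that $h_{11}=0$ for all $v$. By Lemma \ref{local} and analyticity, either this holds or $h_{33}=0$ for all $a$. We may thus assume that
\[
h=\beta(x)+\sum_{j\ge2}\alpha_j(x)\,y_j.
\]
This formula extends $h$ to all $y'\in\R^{n-1}$. Let $\Sigma$ be the graph of the extension, with coordinates $(x_1,W)$. Let $\iota$ be the characteristic function of $\cW\cap\Sigma$ on $\Sigma$. By analytic continuation, the fields $\E_{1j}$ are tangent to all of $\Sigma$. Their flows preserve $\cW$, so
\begin{equation}\label{transport}
x_1\cdot\partial_{x_j}\iota+h\,\partial_{y_j}\iota=0\qquad(2\le j\le n)
\end{equation}
in the sense of distributions.

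At almost every point of $\Sigma$, we have $\iota=1$ if and only if $g$ jumps at $y_1=h$. By Lemma \ref{slices}, this means that $P_W(x_1,\cdot)$ and $P_W'(x_1,\cdot)$ vanish to different orders at $h(x_1,W)$. For fixed $W$, these orders are constant for almost all $x_1\in O_1$, since $h$ is analytic. Hence $\iota$ is almost everywhere a function of $W$ alone.

Applying $\partial_1^2$ to \eqref{transport}, we therefore get $h_{11}\,\partial_{y_j}\iota=0$. The function $\iota$ has bounded support in $y'$ by (K2), and it equals $1$ on $O'\times O''$. So $0<\int\iota\,dy'<\infty$. Integrating the equation over $y'$ gives $\partial_1^2\alpha_j=0$ for all $j\ge2$. Integrating it against $y_j$ then gives $\partial_1^2\beta=0$.
\end{proof}

\begin{satz}\label{higher}
There is an $n$-chain $\cC$ in $\D$ with $g=g_\cC$ almost everywhere.
\end{satz}

\begin{proof}
By Lemma \ref{flat}, near a regular point we have $h=Tx_1$ with a row vector $T$ that depends only on $W$. For $F=y_1-h$, the first equation of Lemma \ref{local} shows that
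\begin{equation}\label{conormal}
\frac{\partial F}{\partial x_j}=-\frac{\partial F}{\partial y_j}\,T\qquad(1\le j\le n).
\end{equation}
This relation does not depend on the choice of $F$ and treats all columns alike. It defines a semialgebraic map $U\mapsto T(U)$ on the regular points. From $\E_{j1}F=0$ we obtain $T(U)x=y$.

Let $\Omega_x$ be the $n$-chain in $\R^n$ with multiplicity function $g(x,\cdot)$. For almost all $x$, its boundary is carried by regular points up to a set of smaller dimension. Let $\cB_x$ be the image of $\partial\Omega_x$ under $y\mapsto T(x,y)$. We claim that $\cB_x$ lies in the ball of radius $\rho$ and is the same for almost all $x$.

For almost all $(x_1,W)$, every point of $\cW$ with these coordinates is regular. Let $T_i$ be the values of $T$ at these points, and let $\mu_i\ne0$ be the amounts by which $g$ drops there as $y_1$ increases. Then
\[
P_W/P_W'=\prod_i(y_1-T_ix_1)^{\mu_i}
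\]
holds in a neighborhood of the given $x_1$, and hence identically. So the pairs $(T_i,\mu_i)$ depend only on $W$. Moreover, $g(\cdot,W)$ jumps almost everywhere along the hyperplane $y_1=T_ix_1$, so $|T_i|\le\rho$. Now $\cB_x$ consists of the branches $y'\mapsto T_i(x',y')$, oriented by $y'$ and counted with the multiplicities $\mu_i$. Outside a null set, it is therefore independent of $x_1$. Since \eqref{conormal} is symmetric in the columns, the same argument applies to each $x_j$. Changing one column at a time and using Fubini's theorem, we find a chain $\cB$ with $\cB_x=\cB$ for almost all $x$.

As $T(U)x=y$, we have $(\pi_x)_*\cB=\partial\Omega_x$ for almost all $x$. So $\partial\cB$ annihilates the pullback under $\pi_x$ of every polynomial $(n-2)$-form on $\R^n$. By continuity, this holds for all $x$. These pullbacks include the forms $(Tx_1)^j\,d(Tx_2)\wedge\dots\wedge d(Tx_{n-1})$, which span all polynomial $(n-2)$-forms. Hence $\partial\cB=0$.

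Let $\cC$ be the cone over $\cB$ with vertex $0$, oriented so that $\partial\cC=\cB$. It is a chain in $\D$. For almost all $x$, the compact $n$-chains $(\pi_x)_*\cC$ and $\Omega_x$ in $\R^n$ have the same boundary, so they are equal. This means that $g_\cC=g$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{lorentz}}

An integer-valued semialgebraic function has finitely many jumps on each line. So part (i) follows from Theorem \ref{main} and Proposition \ref{genus_one}. In part (ii), the condition is sufficient by Theorem \ref{examples}(i). It is necessary by Theorem \ref{main} and Proposition \ref{higher}. \qed

\end{document}
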